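# Exact control of charge and spin currents by nonreciprocal dissipation of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct local, number-conserving, nonreciprocal dissipative processes that drive spinful fermions on a square lattice into exactly known current-carrying states. The solutions hold for the full many-body master equation at every dissipation strength. A single jump operator per site generates both charge and spin currents, with no need for spin-orbit coupling or a magnetic field. The steady state is pure, and it attracts every initial state with the same even spin populations. The two currents can be set independently in magnitude and direction. With jump operators of finite range, they reach every point in the interior of the region allowed by the Pauli principle. For arbitrary Rashba coupling and field, we obtain an exact steady state with a charge current. We also prove that one nearest-neighbor jump operator generates both types of current in the Rashba model at any dissipation strength and any dephasing rate.

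## I. Introduction

Engineered dissipation can hold a many-body system in states that have no equilibrium counterpart [1], such as states carrying a bulk current. Uniform nonreciprocal reservoirs have been studied for this purpose in rings, chains and cavity systems [2–5]. When the jump operators conserve the particle number, the master equation is an interacting problem. It is then commonly treated with the time-dependent generalized Gibbs ensemble (tGGE) [6], which requires weak dissipation.

Halati and Bernier [7] applied this approximation to a two-dimensional Fermi gas with Rashba coupling. Integrating the tGGE equations on a $10\times10$ lattice, they found that two jump operators per site produce both charge and spin currents, provided a Zeeman field is present. A phase in the jump operators selects the dominant type of current, and the currents survive moderate dephasing. This leaves open whether such control exists beyond weak coupling, which ingredients it requires, and how large the currents can be.

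Exact steady states are known in neighboring settings. They include current-carrying helices in boundary-driven spin systems [8] and lossy paired fermions without tunneling [9]. Closest to our approach, Diehl, Yi, Daley and Zoller [10,11] constructed number-conserving jump operators whose dark states are pair condensates, with the Hamiltonian switched off. They supported uniqueness by symmetry arguments and small-scale numerics. Ref. [12] notes the lack of a uniqueness proof at fixed particle number, and Ref. [13] studies one-dimensional wires.

In this article, we apply the construction of Refs. [10,11] to pairs of total momentum $(\pi,\pi)$. Such pairs give eigenstates of the tunneling Hamiltonian, as in Yang's $\eta$ pairing [14] and its extensions [15]. Yang's state, whose dissipative preparation was proposed in Ref. [1], carries no current. However, the two fermions of such a pair have equal velocities, so an asymmetric pair wave function does produce a current. We prove a general attraction theorem for these states and use it to go beyond Ref. [7] in three ways:

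1. The steady states are exact at every dissipation strength.
2. One jump operator per site suffices, and neither the Rashba coupling nor the field is needed.
3. Charge and spin currents are independently tunable up to the Pauli bound, which no scheme can exceed.

Section II defines the model and Sec. III the currents. Section IV contains the attraction theorem. Section V presents the charge currents, the spin currents, their derivation and the effect of dephasing. We conclude in Sec. VI.

## II. Model

### A. Hamiltonian

We use the Hamiltonian of Ref. [7] on a periodic $L\times L$ lattice, with $L\ge4$ even and $\hbar=1$. With $c_{\mathbf k\sigma}=L^{-1}\sum_{\mathbf r}e^{-i\mathbf k\cdot\mathbf r}c_{\mathbf r\sigma}$, it reads

$$
H=\sum_{\mathbf k}\vec c_{\mathbf k}^{\,\dagger}\,[\epsilon(\mathbf k)+\mathbf d(\mathbf k)\cdot\boldsymbol\sigma]\,\vec c_{\mathbf k},\tag{1}
$$

where $\epsilon=-2t(\cos k_x+\cos k_y)$ and $\mathbf d=(-2\alpha\sin k_y,\,2\alpha\sin k_x,\,h)$. Here $t>0$ is the tunneling amplitude, $\alpha$ the Rashba coupling and $h$ the Zeeman field.

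We write $\mathbf Q=(\pi,\pi)$, $(-1)^{\mathbf r}=e^{i\mathbf Q\cdot\mathbf r}$ and $\mathbf s(\mathbf k)=(\sin k_x,\sin k_y)$. The symbol $\int_{\mathbf k}$ denotes the Brillouin-zone average. The construction rests on the identities

$$
\epsilon(\mathbf Q-\mathbf k)=-\epsilon(\mathbf k),\qquad \mathbf d(\mathbf Q-\mathbf k)=\mathbf d(\mathbf k),\qquad \mathbf s(\mathbf Q-\mathbf k)=\mathbf s(\mathbf k).\tag{2}
$$

### B. Dissipative processes

The state evolves in time $\tau$ under the Gorini-Kossakowski-Sudarshan-Lindblad equation

$$
\partial_\tau\rho=\mathcal L\rho=-i[H,\rho]+\sum_\ell\Gamma_\ell\Big(L_\ell\rho L_\ell^\dagger-\tfrac12\{L_\ell^\dagger L_\ell,\rho\}\Big).\tag{3}
$$

Our main scheme has one spin-conserving jump operator per site, with rate $\Gamma>0$:

$$
L_{\mathbf r}=\sum_{\boldsymbol\delta,\sigma}w_\sigma(\boldsymbol\delta)\,c^\dagger_{\mathbf r+\boldsymbol\delta,\sigma}c_{\mathbf r\sigma},\qquad
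\varphi_\sigma(\mathbf k)=\sum_{\boldsymbol\delta}w_\sigma(\boldsymbol\delta)e^{-i\mathbf k\cdot\boldsymbol\delta}.\tag{4}
$$

We specify it by its form factors $\varphi_\sigma$. The correlated hopping operators of Ref. [7] have the same structure. Each acts on one spin and one direction $u\in\{x,y\}$, with $\varphi\propto\cos(k_u-\phi/2)$.

Dephasing is described by the jump operators $n_{\mathbf r}=n_{\mathbf r\uparrow}+n_{\mathbf r\downarrow}$, with rate $\Gamma_d$. We set $\Gamma_d=0$ until Sec. V D.

## III. Current observables

### A. Charge and spin currents

We adopt the Hamiltonian currents of Ref. [7]. Per site, they are $J=L^{-2}\sum_{\mathbf k}\langle\vec c_{\mathbf k}^{\,\dagger}\,\hat\jmath(\mathbf k)\,\vec c_{\mathbf k}\rangle$. The four components found to be nonzero there are

$$
\begin{aligned}
\hat\jmath^{\,x}_c&=2t\sin k_x+2\alpha\sigma_y\cos k_x, &\hat\jmath^{\,y}_c&=2t\sin k_y-2\alpha\sigma_x\cos k_y,\\
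\hat\jmath^{\,x}_{\sigma_y}&=2t\sigma_y\sin k_x+2\alpha\cos k_x, &\hat\jmath^{\,y}_{\sigma_x}&=2t\sigma_x\sin k_y-2\alpha\cos k_y .
\end{aligned}\tag{5}
$$

For $\alpha=0$, the $z$ component of the spin is conserved. The charge and spin currents are then

$$
\mathbf J_c=\mathbf J_\uparrow+\mathbf J_\downarrow,\qquad \mathbf J_{\sigma_z}=\mathbf J_\uparrow-\mathbf J_\downarrow,\qquad
\mathbf J_\sigma=\frac{2t}{L^2}\sum_{\mathbf k}\mathbf s(\mathbf k)\,n_\sigma(\mathbf k),\tag{6}
$$

with $n_\sigma(\mathbf k)=\langle c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}\rangle$.

### B. Dissipative currents

Beyond weak coupling, the jumps can also transport charge and spin. Channel $\ell$ changes an observable $O$ at the rate $\Gamma_\ell\langle L_\ell^\dagger OL_\ell-\frac12\{L_\ell^\dagger L_\ell,O\}\rangle$. This vanishes in a dark state, defined by $L_\ell|\psi\rangle=0$ for all $\ell$. In the dark states below, the Hamiltonian currents are therefore the total currents.

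## IV. Method

### A. Paired dark states

Consider $2M$ fermionic modes and an antisymmetric matrix $\Phi$. For even $N\le 2M$, define

$$
\eta^\dagger=\tfrac12\sum_{ij}\Phi_{ij}c_i^\dagger c_j^\dagger=\sum_{q=1}^M\sqrt{g_q}\,f_q^\dagger\bar f_q^\dagger,\qquad|\psi\rangle\propto(\eta^\dagger)^{N/2}|0\rangle .\tag{7}
$$

The second expression is the normal form of $\Phi$ in orthonormal modes $f_q,\bar f_q$ [16]. We call $q$ a pair orbital and $g_q$ its weight. We call $\Phi$ *admissible* if:

- (i) all weights are positive;
- (ii) the graph whose edges are the nonzero entries $\Phi_{ij}$ is connected;
- (iii) no value occurs more than $M/2$ times among the weights.

Following Refs. [10,11], let $C_i^\dagger=[c_i,\eta^\dagger]=\sum_j\Phi_{ij}c_j^\dagger$, and set

$$
X_i=C_i^\dagger c_i,\qquad X_{ij}=C_i^\dagger c_j+C_j^\dagger c_i .\tag{8}
$$

Since $[X_{ij},\eta^\dagger]=\{C_i^\dagger,C_j^\dagger\}=0$, all these operators annihilate $\psi$.

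**Theorem 1.** *Let $\Phi$ be admissible, and let $H$ and the jump operators conserve $N$. Suppose that $\psi$ is an eigenstate of $H$, that the jump operators annihilate $\psi$, and that the complex Lie algebra they generate contains every $X_i$. Then, for all positive rates, every $N$-particle state converges to $|\psi\rangle\langle\psi|$.*

*The same holds for two separately conserved species, each with an admissible matrix and an even particle number. In that case $\psi$ is the product of the two states (7).*

### B. Proof of attraction

*Step 1: reduction to invariant subspaces.* Convergence follows if no nonzero subspace orthogonal to $\psi$ is invariant under all $L_\ell$. This is essentially the criterion of Ref. [1], and we include the argument.

The projector $P=1-|\psi\rangle\langle\psi|$ commutes with $H$ and with $L_\ell^\dagger L_\ell$, and $PL_\ell=PL_\ell P$. Hence $\varrho=P\rho P$ obeys $\partial_\tau\varrho=P(\mathcal L\varrho)P$, and

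$$
\partial_\tau\operatorname{Tr}\varrho=-\sum_\ell\Gamma_\ell\langle\psi|L_\ell\varrho L_\ell^\dagger|\psi\rangle\le0 .
$$

Suppose that $\operatorname{Tr}\varrho$ has a positive limit. A limit point of the time averages of $\varrho$ is then a nonzero $\varrho_*\ge0$, supported orthogonally to $\psi$, with $P(\mathcal L\varrho_*)P=0$. Taking the trace gives $\varrho_*L_\ell^\dagger|\psi\rangle=0$ for all $\ell$, so that $\mathcal L\varrho_*=0$. For any $v\in\ker\varrho_*$,

$$
0=\langle v|\mathcal L\varrho_*|v\rangle=\sum_\ell\Gamma_\ell\|\varrho_*^{1/2}L_\ell^\dagger v\|^2 .
$$

The kernel of $\varrho_*$ is thus invariant under all $L_\ell^\dagger$, and its support is invariant under all $L_\ell$. This contradicts the assumption. Therefore $\operatorname{Tr}\varrho\to0$, which forces $\rho\to|\psi\rangle\langle\psi|$.

*Step 2: the Lie algebra.* From $\{c_j,C_i^\dagger\}=\Phi_{ij}$ we find

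$$
[X_i,X_j]=-\Phi_{ij}X_{ij},\qquad[X_{ij},X_l]=-\Phi_{jl}X_{il}-\Phi_{il}X_{jl}.\tag{9}
$$

By the first relation, the generated algebra contains $X_{jl}$ whenever $\Phi_{jl}\ne0$. If it also contains $X_{ij}$, the second relation shows that it contains $X_{il}$. Starting from $X_{ii}=2X_i$ and using (ii), we obtain every $X_{ij}$.

By (i), the $X_{ij}$ with $i\le j$ are $M(2M+1)$ linearly independent one-body operators commuting with $\eta^\dagger$. They therefore span the symplectic algebra $\mathfrak{sp}(2M,\mathbb C)$ that preserves $\eta^\dagger$. This is the familiar generation of a symplectic algebra by transvections. Any subspace invariant under the jump operators is invariant under this algebra.

*Step 3: overlaps.* Set $e_q=g_q^{1/4}f_q^\dagger$ and $\bar e_q=g_q^{1/4}\bar f_q^\dagger$, so that $\eta^\dagger=\sum_qB_q$ with $B_q=e_q\bar e_q$. The invariant symplectic form has $\omega(e_q,\bar e_{q'})=\delta_{qq'}$ and $\omega(e_q,e_{q'})=\omega(\bar e_q,\bar e_{q'})=0$.

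We use the standard decomposition of exterior powers under $\mathfrak{sp}(2M,\mathbb C)$ [17]. The $N$-particle space is a direct sum of pairwise inequivalent irreducible subspaces $W_m$, with $m$ even and $0\le m\le\min(N,2M-N)$. The space $W_m$ is spanned by the vectors $(\eta^\dagger)^{(N-m)/2}d_1\cdots d_m|0\rangle$, where the creation operators $d_l$ satisfy $\omega(d_l,d_{l'})=0$. Every nonzero invariant subspace thus contains some $W_m$. It remains to show that no $W_m$ is orthogonal to $\psi$.

Order the weights and match the index $q$ with $q+\lceil M/2\rceil$. By (iii), this gives $\lfloor M/2\rfloor$ disjoint couples of orbitals with unequal weights. Since $m\le M$, we can select $m/2$ such couples $(q,q')$. With $p=(N-m)/2$, the vector

$$
|v\rangle=(\eta^\dagger)^p\prod_{(q,q')}(e_q+e_{q'})(\bar e_q-\bar e_{q'})|0\rangle
$$

belongs to $W_m$.

Each factor equals $B_q-B_{q'}$ plus terms with singly occupied orbitals, and those terms do not contribute to $\langle\psi|v\rangle$. Each factor also vanishes when multiplied by $B_q+B_{q'}$, so $\eta^\dagger$ acts only on the $M-m$ unselected orbitals. Using $|\psi\rangle\propto\sum_{|I|=N/2}\prod_{q\in I}B_q|0\rangle$, we obtain, up to a nonzero constant,

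$$
\langle\psi|v\rangle\propto E_p(\text{unselected weights})\prod_{(q,q')}(g_q-g_{q'}).\tag{10}
$$

Here $E_p$ is the elementary symmetric polynomial of degree $p$. The bound $m\le2M-N$ gives $p\le M-m$, so $E_p>0$ and the overlap is nonzero.

For two species, Step 2 gives the direct sum of two symplectic algebras. The irreducible subspaces $W_m\otimes W_{m'}$ are again pairwise inequivalent, and the overlaps (10) multiply. ∎

### C. Occupations

In the state $\psi$, a set $I$ of $N/2$ orbitals is occupied with probability proportional to $\prod_{q\in I}g_q$. For $0<N<2M$, it follows that

$$
n_q=\frac{g_q\,E_{N/2-1}(g_{\ne q})}{E_{N/2}(g)},\qquad
n_q-n_{q'}=(g_q-g_{q'})\frac{E_{N/2-1}(g_{\ne q,q'})}{E_{N/2}(g)},\tag{11}
$$

where subscripts indicate omitted weights. In particular, the occupations are strictly ordered like the weights.

In our applications, each orbital joins the momenta $\mathbf k$ and $\mathbf Q-\mathbf k$. Its weight is $g(\mathbf k)=g(\mathbf Q-\mathbf k)$, for a fixed continuous function $g$ that is positive almost everywhere.

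**Lemma 1.** *If $L\to\infty$ with $N/2M\to\nu\in(0,1)$, then*

$$
\frac1{L^2}\sum_{\mathbf k}\mathbf s\,n(\mathbf k)\to\int_{\mathbf k}\mathbf s\,n_\infty,\qquad n_\infty=\frac{zg}{1+zg},\qquad\int_{\mathbf k}n_\infty=\nu .\tag{12}
$$

*Proof.* Take independent variables $\xi_q\in\{0,1\}$ with means $z_Lg_q/(1+z_Lg_q)$, and choose $z_L$ so that these means sum to $N/2$. Conditioning on $\sum_q\xi_q=N/2$ reproduces the occupation statistics of $\psi$.

For a sum of independent Bernoulli variables, an integer mean is also the most probable value [18]. The conditioning event therefore has probability at least $1/(M+1)$. By Hoeffding's inequality [19], each component of $M^{-1}\sum_q\mathbf s_q\xi_q$ deviates from its unconditioned mean by more than $\varepsilon$ with probability at most $2e^{-2M\varepsilon^2}$. After conditioning, this probability is at most $2(M+1)e^{-2M\varepsilon^2}$, which tends to zero.

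The unconditioned means are Riemann sums. Finally, $z_L\to z$ because $\int_{\mathbf k}n_\infty$ increases strictly from 0 to 1 as a function of $z$. ∎

## V. Results

### A. Charge currents

We first keep the Rashba coupling and the field arbitrary. Consider the two nearest-neighbor jump operators

$$
L_{\mathbf r\sigma}=\Big[c^\dagger_{\mathbf r\bar\sigma}+\frac i2\sum_{u=x,y}a_u\big(c^\dagger_{\mathbf r+\mathbf e_u,\bar\sigma}-c^\dagger_{\mathbf r-\mathbf e_u,\bar\sigma}\big)\Big]c_{\mathbf r\sigma},\tag{13}
$$

where $\bar\sigma$ is the spin opposite to $\sigma$. The vector $\mathbf a$ is real, with $|\mathbf a|\le\frac12$ and $a_xa_y\ne0$.

**Theorem 2.** *For all $\alpha$, $h$ and $\Gamma>0$, every state with an even particle number $0<N<2L^2$ converges to*

$$
|\psi\rangle\propto\Big[\sum_{\mathbf k}(1+\mathbf a\cdot\mathbf s)\,c^\dagger_{\mathbf Q-\mathbf k,\uparrow}c^\dagger_{\mathbf k\downarrow}\Big]^{N/2}|0\rangle .\tag{14}
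$$

*Its charge current is $\mathbf J_c=4tL^{-2}\sum_{\mathbf k}\mathbf s\,n(\mathbf k)$, where $n$ is given by Eq. (11) with $g=(1+\mathbf a\cdot\mathbf s)^2$. It satisfies $\mathbf a\cdot\mathbf J_c>0$, also in the thermodynamic limit at any filling $\nu\in(0,1)$.*

This current is independent of $\Gamma$, $\alpha$ and $h$. The spin currents in Eq. (5) vanish in this state.

### B. Spin currents and independent control

We now set $\alpha=0$ and allow any $h$, including $h=0$. We use the single jump operator (4), with

$$
\varphi_\sigma(\mathbf k)=\zeta_\sigma(\cos k_x+i\cos k_y)\,(1+\mathbf a_\sigma\cdot\mathbf s)^R,\qquad\zeta_\uparrow=1,\quad\zeta_\downarrow=i .\tag{15}
$$

Here $R\ge1$ is an integer, and the vectors $\mathbf a_\sigma$ are real with $|\mathbf a_\sigma|\le\frac12$. The jumps extend over at most $R+1$ lattice steps.

**Theorem 3.** *Let $L\in\{10,14,18,\dots\}$, and let the populations $0<N_\sigma<L^2$ be even. For every $\Gamma>0$, every state with these populations converges to*

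$$
|\psi\rangle\propto\prod_\sigma\Big[\sum_{\mathbf k}\varphi_\sigma(\mathbf k)\,c^\dagger_{\mathbf Q-\mathbf k,\sigma}c^\dagger_{\mathbf k\sigma}\Big]^{N_\sigma/2}|0\rangle .\tag{16}
$$

*The currents follow from Eqs. (6) and (11), with $g=|\varphi_\sigma|^2$. They are independent of $\Gamma$ and $h$. The current $\mathbf J_\sigma$ does not depend on $\mathbf a_{\bar\sigma}$, is odd in $\mathbf a_\sigma$, and obeys $\mathbf a_\sigma\cdot\mathbf J_\sigma>0$ for $\mathbf a_\sigma\ne0$. If $N_\sigma/L^2\to\nu_\sigma\in(0,1)$, these properties persist and*

$$
\mathbf J_\sigma\to2t\int_{\mathbf k}\mathbf s\,\frac{z_\sigma|\varphi_\sigma|^2}{1+z_\sigma|\varphi_\sigma|^2},\qquad\int_{\mathbf k}\frac{z_\sigma|\varphi_\sigma|^2}{1+z_\sigma|\varphi_\sigma|^2}=\nu_\sigma .\tag{17}
$$

For equal populations, $\mathbf a_\uparrow=\mathbf a_\downarrow$ gives a pure charge current, and $\mathbf a_\uparrow=-\mathbf a_\downarrow$ gives a pure spin current. Both are available with $R=1$. The theorem includes the half-filled $10\times10$ lattice with $N_\uparrow=N_\downarrow=50$.

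To measure the extent of this control, define the compact convex set

$$
\mathcal K(\nu)=\Big\{\int_{\mathbf k}\mathbf s\,n\;:\;0\le n(\mathbf k)\le1,\ \int_{\mathbf k}n=\nu\Big\}.\tag{18}
$$

By the Pauli principle, *any* state has $\mathbf J_\sigma/2t\in\mathcal K(\nu_\sigma)$ in the thermodynamic limit, however it was prepared.

**Theorem 4.** *Let $\mathbf j_\uparrow\in\mathcal K(\nu_\uparrow)$ and $\mathbf j_\downarrow\in\mathcal K(\nu_\downarrow)$ lie farther than $6\ln2/R$ from the boundaries of these sets. Then there are $\mathbf a_\uparrow$ and $\mathbf a_\downarrow$ for which the limits (17) equal $2t\,\mathbf j_\uparrow$ and $2t\,\mathbf j_\downarrow$.*

Every pair of charge and spin currents in the interior of the allowed region is thus attained with one jump operator of finite range. For example, at $\nu_\uparrow=\nu_\downarrow=\frac12$ either current can be brought arbitrarily close to its maximum $4t/\pi$ along a lattice axis.

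### C. Derivation of the steady states and their currents

**Proof of Theorem 2.** Let $w$ be the hopping amplitudes in Eq. (13). Their form factor is $\varphi=1+\mathbf a\cdot\mathbf s>0$. Define

$$
\Phi_{\mathbf r\uparrow,\mathbf r'\downarrow}=-\Phi_{\mathbf r\downarrow,\mathbf r'\uparrow}=(-1)^{\mathbf r}w(\mathbf r'-\mathbf r),
$$

with vanishing equal-spin entries. This matrix is antisymmetric because $\varphi(\mathbf Q-\mathbf k)=\varphi(\mathbf k)$. Its pair operator is the bracket in Eq. (14), and $L_{\mathbf r\sigma}=\pm X_{\mathbf r\sigma}$.

The operator $\eta^\dagger$ creates singlets between $\mathbf k$ and $\mathbf Q-\mathbf k$. By Eq. (2), their kinetic energies cancel, and both spins see the same field $\mathbf d$, whose total action annihilates a singlet. Hence $[H,\eta^\dagger]=0$.

There are $M=L^2$ orbitals, with positive weights $\varphi(\mathbf k)^2$. The on-site and nearest-neighbor entries connect all modes. At fixed $k_y$, each weight occurs for at most two values of $k_x$, so multiplicities are at most $2L\le M/2$. Theorem 1 therefore applies.

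Since $\psi$ is a spin singlet, $\langle c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma'}\rangle=n(\mathbf k)\delta_{\sigma\sigma'}$. This gives the stated charge current. The spin currents vanish because $n(\mathbf Q-\mathbf k)=n(\mathbf k)$.

The difference $g(\mathbf k)-g(-\mathbf k)$ has the sign of $\mathbf a\cdot\mathbf s$. Equation (11) then gives

$$
\sum_{\mathbf k}(\mathbf a\cdot\mathbf s)\,n(\mathbf k)=\tfrac12\sum_{\mathbf k}(\mathbf a\cdot\mathbf s)\,[n(\mathbf k)-n(-\mathbf k)]>0 .\tag{19}
$$

The same argument applies to $n_\infty$ in Lemma 1. ∎

**Proof of Theorem 3.** For each spin, set $\Phi^\sigma_{\mathbf r\mathbf r'}=(-1)^{\mathbf r}w_\sigma(\mathbf r'-\mathbf r)$. This matrix is antisymmetric because $\varphi_\sigma(\mathbf Q-\mathbf k)=-\varphi_\sigma(\mathbf k)$. Its pair operator $\eta_\sigma^\dagger$ is half the bracket in Eq. (16), and

$$
L_{\mathbf r}=(-1)^{\mathbf r}(X_{\mathbf r\uparrow}+X_{\mathbf r\downarrow}).
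$$

Equation (2) gives $[H,\eta_\uparrow^\dagger]=2h\eta_\uparrow^\dagger$ and $[H,\eta_\downarrow^\dagger]=-2h\eta_\downarrow^\dagger$. Thus $\psi$ is a dark eigenstate of $H$. We now check the remaining hypotheses of Theorem 1.

*Condition (i).* Since $L\equiv2\pmod4$, no momentum component equals $\pm\pi/2$. Hence $\varphi_\sigma\ne0$ on the momentum grid, which splits into $M=L^2/2$ orbitals $\{\mathbf k,\mathbf Q-\mathbf k\}$. Their weights are

$$
g=(2-|\mathbf s|^2)(1+\mathbf a_\sigma\cdot\mathbf s)^{2R}>0.\tag{20}
$$

*Condition (ii).* Summing over the reflections $k_u\to\pi-k_u$ gives

$$
w_\sigma(\mathbf e_x)=\frac{\zeta_\sigma}{L^2}\sum_{\mathbf k}\cos^2k_x\,(1+\mathbf a_\sigma\cdot\mathbf s)^R,\qquad
w_\sigma(\mathbf e_y)=\frac{i\zeta_\sigma}{L^2}\sum_{\mathbf k}\cos^2k_y\,(1+\mathbf a_\sigma\cdot\mathbf s)^R .\tag{21}
$$

Both sums are positive, so the graph contains all nearest-neighbor bonds.

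*Condition (iii).* The values of $\mathbf s$ form an $(L/2)\times(L/2)$ rectangular grid, and each value belongs to two orbitals. By Eq. (20), $\ln g$ is strictly concave in $\mathbf s$, so it takes any value at most twice in each row. The fraction of orbitals sharing one weight is therefore at most $4/L<\frac12$.

*The Lie algebra.* Equation (9) implies $[[X_i,X_j],X_i]=-2\Phi_{ij}^2X_i$. Operators $X$ of different spins commute, so

$$
[[L_{\mathbf r},L_{\mathbf r+\mathbf e_x}],L_{\mathbf r}]=\pm2\big[w_\uparrow(\mathbf e_x)^2X_{\mathbf r\uparrow}+w_\downarrow(\mathbf e_x)^2X_{\mathbf r\downarrow}\big].\tag{22}
$$

By Eq. (21), $w_\uparrow(\mathbf e_x)^2>0>w_\downarrow(\mathbf e_x)^2$. Linear combinations of Eq. (22) and $L_{\mathbf r}$ therefore give $X_{\mathbf r\uparrow}$ and $X_{\mathbf r\downarrow}$ separately. This is why one jump operator is enough.

Theorem 1 now gives convergence. Oddness follows from $\mathbf k\to-\mathbf k$, the sign from Eq. (19), and the limit from Lemma 1. ∎

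**Proof of Theorem 4.** The two spins are controlled separately, so we drop the index $\sigma$. Let $\mathbf j(\mathbf a)=\int_{\mathbf k}\mathbf s\,n_\infty$, which is continuous in $\mathbf a$.

Fix $|\mathbf a|=\frac12$. Let $n_*$ be the indicator function of the region $\mathbf a\cdot\mathbf s>c$, with $c$ chosen to give density $\nu$. Its current $\mathbf j_*=\int_{\mathbf k}\mathbf s\,n_*$ maximizes $\mathbf a\cdot\mathbf j$ over $\mathcal K(\nu)$.

At each momentum, $n_\infty$ maximizes $n\ln(zg)+S(n)$, where $S(n)\in[0,\ln2]$ is the binary entropy. Write $g=2\gamma\,(1+\mathbf a\cdot\mathbf s)^{2R}$, with $\gamma=(\cos^2k_x+\cos^2k_y)/2$. Since $|\cos k_x\cos k_y|\le\gamma\le1$, we have $\int_{\mathbf k}|\ln\gamma|\le2\ln2$. Comparing $n_\infty$ with $n_*$, which has the same density, yields

$$
2R\int_{\mathbf k}(n_*-n_\infty)\ln(1+\mathbf a\cdot\mathbf s)\le\int_{\mathbf k}|\ln\gamma|+\ln2\le3\ln2 .
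$$

The difference $n_*-n_\infty$ has the sign of $\mathbf a\cdot\mathbf s-c$. Moreover, $|y-y'|\le2|\ln y-\ln y'|$ for $y,y'\in(0,2]$. Therefore

$$
\mathbf a\cdot[\mathbf j_*-\mathbf j(\mathbf a)]=\int_{\mathbf k}(n_*-n_\infty)(\mathbf a\cdot\mathbf s-c)
\le2\int_{\mathbf k}(n_*-n_\infty)\ln\frac{1+\mathbf a\cdot\mathbf s}{1+c}\le\frac{3\ln2}{R}.\tag{23}
$$

A target $\mathbf j_0$ farther than $6\ln2/R$ from the boundary satisfies $\mathbf a\cdot(\mathbf j_*-\mathbf j_0)>3\ln2/R$. Hence $\mathbf a\cdot[\mathbf j(\mathbf a)-\mathbf j_0]>0$ on the whole circle $|\mathbf a|=\frac12$. A continuous vector field on a disk that points outward on the boundary has a zero, by Brouwer's theorem. At that zero, $\mathbf j(\mathbf a)=\mathbf j_0$. ∎

### D. Effect of dephasing

Dephasing destroys the dark states, but currents can still be established rigorously. We return to the full Hamiltonian and take the single nearest-neighbor jump operator

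$$
L_{\mathbf r}=n_{\mathbf r}+Y_{\mathbf r},\qquad Y_{\mathbf r}=\sum_{u=x,y}b_u\,\vec c^{\,\dagger}_{\mathbf r+\mathbf e_u}\vec c_{\mathbf r},\qquad b_u\in\mathbb C .\tag{24}
$$

A one-dimensional spinless version was studied at weak coupling in Ref. [3]. In this subsection, as in Ref. [7], the results concern the Hamiltonian currents (5).

#### 1. Arbitrary dissipation strength

**Theorem 5.** *Let $\alpha\ne0$, $\Gamma>0$ and $\Gamma_d\ge0$, and let $h$ be arbitrary. Set $D=2L^2$ and $\nu=N/D\in(0,1)$. For all small $\mathbf b$, and for almost every $\mathbf b\in\mathbb C^2$, the $N$-particle steady state is unique. Its currents satisfy*

$$
\big(J_c^x,\,J_c^y,\,J^x_{\sigma_y},\,J^y_{\sigma_x}\big)=\frac{4\Gamma\chi}{\Gamma+\Gamma_d}\big(t\operatorname{Im}b_x,\;t\operatorname{Im}b_y,\;\alpha\operatorname{Re}b_x,\;-\alpha\operatorname{Re}b_y\big)+O(|\mathbf b|^2),\tag{25}
$$

*with $\chi=\nu(1-\nu)D/(D-1)$. The four currents can be set independently in a neighborhood of zero, and all four are nonzero for almost every $\mathbf b$.*

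*Proof.* Let $\mathcal L_0$ be the Liouvillian at $\mathbf b=0$. We first show that its kernel consists of multiples of the identity. If $\mathcal L_0A=0$, then

$$
0=\operatorname{Re}\operatorname{Tr}(A^\dagger\mathcal L_0A)=-\tfrac12(\Gamma+\Gamma_d)\sum_{\mathbf r}\|[n_{\mathbf r},A]\|_2^2 .
$$

So $A$ commutes with every $n_{\mathbf r}$, hence with $H$, and hence with the Lie algebra $\mathfrak h$ that these operators generate.

Write $(\mathbf r,\mathbf r';m)=\vec c_{\mathbf r}^{\,\dagger}m\,\vec c_{\mathbf r'}$ for a $2\times2$ matrix $m$. Commutators of $H$ with the densities isolate the bond terms $(\mathbf r,\mathbf r+\mathbf e_u;U_u)$ and their adjoints. The matrices $U_x=-t-i\alpha\sigma_y$ and $U_y=-t+i\alpha\sigma_x$ are invertible.

For $\mathbf r'=\mathbf r+\mathbf e_x+\mathbf e_y$, commutators along the two paths give $(\mathbf r,\mathbf r';U_xU_y)$ and $(\mathbf r,\mathbf r';U_yU_x)$. Their difference and the adjoint of their sum show that $\mathfrak h$ contains $(\mathbf r,\mathbf r';\sigma_z)$ and $(\mathbf r',\mathbf r;\,t-i\alpha(\sigma_y-\sigma_x))$.

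The commutator of these last two operators is a sum of on-site terms at $\mathbf r$ and $\mathbf r'$. Its matrix at $\mathbf r$ is $t\sigma_z-\alpha(\sigma_x+\sigma_y)$. Commuting it with a bond term $(\mathbf r,\mathbf r\pm\mathbf e_u;m)$ multiplies $m$ on the left by this matrix. The choice $\mathbf r'=\mathbf r-\mathbf e_x-\mathbf e_y$ similarly gives $t\sigma_z+\alpha(\sigma_x+\sigma_y)$.

Products and sums of these two matrices give all $2\times2$ matrices, so $\mathfrak h$ contains every nearest-neighbor hopping operator. These generate $\mathfrak{sl}(D,\mathbb C)$, which acts irreducibly on the $N$-particle space. By Schur's lemma, $A$ is a multiple of the identity.

The determinant of $\mathcal L$ on traceless operators is therefore a polynomial in $\operatorname{Re}\mathbf b$ and $\operatorname{Im}\mathbf b$ that is nonzero at the origin. Wherever it is nonzero, the steady state is unique and is a rational function of these variables.

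Let $\rho_0$ be the normalized identity. Then $\mathcal L\rho_0=\Gamma\rho_0\sum_{\mathbf r}[L_{\mathbf r},L_{\mathbf r}^\dagger]=\Gamma\rho_0T+O(|\mathbf b|^2)$, where

$$
T=\sum_{\mathbf r}(Y_{\mathbf r}+Y_{\mathbf r}^\dagger)=\sum_{\mathbf k}\vartheta(\mathbf k)\,\vec c_{\mathbf k}^{\,\dagger}\vec c_{\mathbf k},\qquad\vartheta=2\operatorname{Re}\sum_ub_ue^{-ik_u}.
$$

The operator $T$ commutes with $H$, and each of its terms is dephased at two sites. Thus $\mathcal L_0T=-(\Gamma+\Gamma_d)T$, and the steady state is

$$
\rho=\rho_0\Big[1+\frac{\Gamma}{\Gamma+\Gamma_d}\,T\Big]+O(|\mathbf b|^2).
$$

For one-body operators with traceless single-particle matrices $o$ and $o'$, one has $\operatorname{Tr}(\rho_0OO')=\chi\operatorname{tr}(oo')$. Inserting Eq. (5) and $\vartheta$ gives Eq. (25).

The linear map in Eq. (25) is invertible, so independent control follows from the inverse function theorem. Each current is a rational function that is not identically zero, so it vanishes only on a set of measure zero. ∎

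#### 2. Weak dissipation

Within the tGGE approximation of Ref. [7], the dependence on $\mathbf b$ can be obtained in closed form. Let $\mu$ label the eigenmodes of $H$, with momenta $\mathbf k_\mu$ and spinors $u_\mu$. For a spin-independent form factor $\varphi$, the rate equation of Ref. [7] becomes

$$
\partial_\tau n_\mu=\frac1{L^2}\sum_{\mu'}|\langle u_\mu|u_{\mu'}\rangle|^2\big[F_\mu n_{\mu'}(1-n_\mu)-F_{\mu'}n_\mu(1-n_{\mu'})\big],\tag{26}
$$

with $F_\mu=\Gamma|\varphi(\mathbf k_\mu)|^2+\Gamma_d$, which we take to be positive.

Put $y_\mu=n_\mu/[F_\mu(1-n_\mu)]$. Each bracket has the sign of $y_{\mu'}-y_\mu$. Applying this to a mode with the largest $y_\mu$ shows that a stationary $y$ is constant on connected sets of modes. For $\alpha\ne0$ the vectors $\mathbf d(\mathbf k)$ are not collinear, so the overlaps connect all modes. The unique stationary solution at a given filling is therefore

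$$
n_\mu=\frac{zF_\mu}{1+zF_\mu}.\tag{27}
$$

For $b_x=e^{i\phi}$ and $b_y=0$, we have $|\varphi|^2=2+2\cos(k_x-\phi)$. The thermodynamic limit then gives

$$
J^x_c=4t\,\kappa\sin\phi,\qquad J^x_{\sigma_y}=4\alpha\,\kappa\cos\phi,\qquad\kappa=\int_{\mathbf k}n\cos(k_x-\phi).\tag{28}
$$

Since $n$ increases with $\cos(k_x-\phi)$, the amplitude $\kappa$ is positive at every finite dephasing rate. For $\Gamma_d\to0$, absorbing $\Gamma$ into $z$, the filling condition reads $(1+4z)^{-1/2}=1-\nu$. This gives $\kappa=\nu(1-\nu)/(2-\nu)$.

The phase thus converts a spin current into a charge current, as in Ref. [7], but with one jump operator and no field. The field is needed there because $|\varphi|^2$ is invariant under $k_u\to k_u+\pi$. The on-site term in Eq. (24) breaks this symmetry.

For $\alpha=0$, Eq. (27) holds for each spin separately. Applied to the form factors (15) at $\Gamma_d=0$, it reproduces the exact currents (17). By the argument of Eq. (19), it also shows that within the tGGE these currents keep their sign along $\mathbf a_\sigma$ at every dephasing rate.

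## VI. Conclusions

One local nonreciprocal jump operator per site, together with ordinary tunneling, stabilizes pure fermionic states with independently chosen charge and spin currents. The solution holds at every dissipation strength and covers the interior of the region allowed by the Pauli principle. Neither the number of jump operators nor, up to its boundary, the set of attainable currents can be improved. Theorem 1 also supplies a uniqueness proof for a broad class of dissipatively prepared pair states at fixed particle number.

Three limitations remain. First, the dark-state solutions require even particle numbers, and Theorem 3 requires $L\equiv2\pmod4$. Second, we take the long-time limit before the large-size limit and do not bound the relaxation time. This time can grow rapidly with $L$ for number-conserving dissipation [20]. Third, for $\alpha\ne0$ we have no closed-form steady state with a spin current at finite $\Gamma$ and finite nonreciprocity, and the remainder in Theorem 5 is not shown to be uniform in $L$.
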